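\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Np}{\mathbf N_{2,p}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\length}{length}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qu}[Thm]{Question}

\begin{document}

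\title{Syzygetic rigidity beyond the extremal cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective scheme of codimension $e$ with property $\Np$. We prove that
$\deg X\le (e+1)\big(\frac{p+3}{p+1}\big)^{e}$, and we bound the length of every finite linear section in the same way. Hence the degree is linear in $e$ as soon as $p$ is a fixed fraction of $e$, where the earlier bounds were exponential. If the dimension and the depth of the coordinate ring differ by at most $p$, the regularity is then bounded as well. These results come from a truncated differential graded model, which satisfies the degree estimates of a Koszul algebra even when $X$ is not Koszul.

We also prove a Bertini type theorem for general linear spaces that are too small to meet a given variety. It implies that in characteristic zero a nondegenerate variety with property $\Np$ lies on $(1-o(1))e^2/2$ independent quadrics when $p/\log e\to\infty$. This is asymptotically the largest possible number.

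\medskip
\noindent\textit{Keywords:} linear syzygies, B\'ezout's theorem, differential graded algebras, general linear sections, Castelnuovo--Mumford regularity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\subset\PP^N$ be a nondegenerate scheme of codimension $e$ with property $\Np$. This means that its ideal is generated by quadrics and that the first $p$ steps of its resolution are linear. When $p$ is close to $e$ the condition is very restrictive. Eisenbud, Green, Hulek and Popescu \cite{EGHP} showed that $\mathbf N_{2,e}$ forces $2$-regularity. Han and Kwak \cite{HK} showed by inner projection that a variety with $\mathbf N_{2,e-1}$ has minimal degree or is del Pezzo, and called this phenomenon syzygetic rigidity. We study the following question.

\begin{center}
\textit{How much of this rigidity remains when $p$ is much smaller than $e$?}
\end{center}

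\medskip
\textbf{Problems.} The question has three parts.
\begin{enumerate}
\item[(a)] (Degree) B\'ezout's theorem gives $\deg X\le 2^e$. The results of Alzati and Sierra \cite{AS}, combined with inner projections \cite{HK}, lower this to about $2^{e+2-p}/\sqrt[4]{\pi e}$. This is still exponential when, say, $p=e/10$. Is the degree in fact comparable to the minimal degree $e+1$?
\item[(b)] (Regularity) Bounds of order $N/p$ are known for Koszul algebras \cite{ACI} and for Artinian algebras \cite{Y1}; see also \cite{EHU}. What holds without these hypotheses?
\item[(c)] (Quadrics) Han and Kwak asked how many quadrics $\Np$ requires, and proved that $ep-\binom p2$ are necessary. The bounds for Artinian algebras in \cite{EHU,Y2} have the same size. By Castelnuovo's bound, a variety lies on at most $\binom{e+1}2$ independent quadrics. Where does the truth lie?
\end{enumerate}

For fixed $p\ge1$ put
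\[
\rho(i)=\Big\lfloor \frac{i}{p+1}\Big\rfloor+\Big\lceil \frac{i}{p+1}\Big\rceil .
\]
Our main theorem answers (a). It needs no assumption on singularities, depth or characteristic.

\begin{Main}\label{A}
Let $X\subset\PP^N$ be defined by an ideal with property $\Np$. If a linear space $\Lambda$ of dimension $\ell$ meets $X$ in a finite scheme, then
\[
\length (X\cap\Lambda)\le\prod_{i=1}^{\ell}\Big(1+\frac{\rho(i)}{i}\Big)\le(\ell+1)\Big(\frac{p+3}{p+1}\Big)^{\ell}.
\]
In particular $\deg X\le (e+1)\exp\big(2e/(p+1)\big)$, where $e$ is the codimension of $X$.
\end{Main}

For $p=1$ the product is B\'ezout's number $2^\ell$. For $\ell\le p$ it is $\ell+1$, the bound of \cite[Theorem 1.1]{EGHP}. For $\ell=e=p+1$ it is $e+2$, the degree of a del Pezzo variety.

\begin{Main}\label{B}
Let $R=S/I$ be a graded quotient of a polynomial ring, with property $\Np$. If $\dim R-\depth R\le p$, then $\reg R\le\rho(\pd R)$.
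\end{Main}

\begin{Main}\label{C}
Let $X\subset\PP^N$ be a nondegenerate variety of codimension $e\ge2$ in characteristic zero, whose homogeneous ideal has property $\Np$ with $p\le e$. Then
\[
h^0(\mathcal I_X(2))\ge\frac{e^2}{2}\Big(1-12\Big(\frac{\log e}{p}\Big)^{1/3}\Big).
\]
\end{Main}

So a little more than $\log e$ linear steps already force almost as many quadrics as a variety of minimal degree has. We do not claim that these bounds are optimal when $p$ is fixed and $e\to\infty$. In particular, we do not settle the question of \cite{ACI,Co} on the growth of regularity in that range.

\medskip
\textbf{Methods and related work.} The function $\rho$ is due to Avramov, Conca and Iyengar \cite{ACI}. They proved, outside finitely many characteristics, that the $i$-th syzygies of a Koszul algebra with $\Np$ have degree at most $i+\rho(i)$. For an arbitrary ideal with $\Np$ we construct a complex that obeys this estimate. It need not be a resolution, but it is exact away from $X$. That is enough to pair it with the supernatural bundles of Eisenbud and Schreyer \cite{ES}.

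For Theorem \ref{C} we differentiate relations along a family of general linear sections, a device familiar from the theory of generic initial ideals \cite{Fl,Gr}. We also use Harrison's center of a cubic form \cite{Ha}. The last step extracts a lower bound for a Betti number from a Boij--S\"oderberg decomposition, as Erman does in \cite{Er}.

\medskip
\textbf{Organization of the paper.} Section \ref{s1} fixes notation and states two results that we quote. Section \ref{s2} constructs the complex, and Section \ref{s3} deduces Theorems \ref{A} and \ref{B}. Section \ref{s4} proves the Bertini type theorem, which yields Theorem \ref{C} in Section \ref{s5}. We close with examples and questions.

\section{Definitions and Preliminaries}\label{s1}

Let $k$ be an algebraically closed field and $V$ a vector space of dimension $n=N+1$. Let $S=\Sym V$, with irrelevant ideal $\m$. Throughout, $I\subset\m^2$ is a homogeneous ideal and $R=S/I$. A variety is reduced and irreducible. We write
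\[
\beta_{i,j}=\dim\Tor^S_i(R,k)_{i+j},\qquad \Phi_R(z)=(1-z)^n\sum_{a\ge0}\dim R_a\,z^a .
\]
The letter $e$ always denotes a codimension, and $\log$ is the natural logarithm.

\begin{Def}
The ideal $I$, or the ring $R$, has \emph{property $\Np$} if $\beta_{i,j}=0$ for all $i\le p$ and $j\ge2$. We do not require $I$ to be saturated.
\end{Def}

The first quoted result is a consequence of Govorov's formulas for $\Tor$.

\begin{Thm}[\cite{Go}]\label{gov}
Let $T$ be the tensor algebra on a positively graded vector space, let $\mathfrak a\subset T_+^2$ be a homogeneous two-sided ideal, and let $B=T/\mathfrak a$. Then $\Tor^B_{2r}(k,k)$ is a graded subquotient of $\mathfrak a^r$, and $\Tor^B_{2r+1}(k,k)$ is a graded subquotient of $\mathfrak a^rT_+$.
\end{Thm}

The \emph{normalized pure table} of type $d=(0=d_0<d_1<\dots<d_l)$ has one nonzero entry in each homological degree $i\le l$. This entry lies in internal degree $d_i$ and equals
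\begin{equation}\label{pure}
b_i(d)=\prod_{1\le a\le l,\ a\ne i}\frac{d_a}{|d_a-d_i|}.
\end{equation}

\begin{Thm}[\cite{ES,BS}]\label{bs}
The Betti table of $R$ is a convex combination of normalized pure tables whose lengths $l$ are at least the codimension of $I$.
\end{Thm}

\section{Truncated differential graded models}\label{s2}

In this section, \emph{degree} means homological degree and \emph{weight} means internal degree. Differentials preserve weight. Our dg algebras are associative but need not be commutative.

\begin{Lem}\label{cobar}
Let $U=\bigoplus_{a\ge1}U_a$ be a finite-dimensional vector space, with $U_a$ in degree $a$ and weight $a+1$. Let the tensor algebra $T(U)$ carry a dg algebra structure. Suppose that $H_i(T(U))_{i+2}=0$ for all $i\le b$, where $b\ge 0$. If $H_i(T(U))_{i+q}\neq0$, then
\[
i\ge r(b+1)\quad\text{for } q=2r,\qquad i\ge r(b+1)+1\quad\text{for } q=2r+1.
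\]
\end{Lem}

\begin{proof}
The weight of a word minus its degree is its length. So the differential maps $U$ to $U\otimes U$. Rescale each word $u_1\cdots u_q$ by the sign $(-1)^{\sum_l(q-l)\operatorname{wt}(u_l)}$. Then $T(U)$ becomes the dual of the reduced bar complex of a graded associative algebra $B=k\oplus U^*$. Hence $H_i(T(U))_{i+q}$ is dual to $\Tor^B_q(k,k)_{i+q}$.

The generators of $B$ have weight at least $2$. By hypothesis, its minimal relations have weight at least $b+3$. Theorem \ref{gov} gives $i+2r\ge r(b+3)$ in the first case and $i+2r+1\ge r(b+3)+2$ in the second.
\end{proof}

\begin{Thm}{\bf (Truncated model)}\label{model}
If $I$ has property $\Np$, there is a complex $\cdots\to F_2\to F_1\to F_0=S$ of finitely generated graded free $S$-modules with the following properties.
\begin{itemize}
\item[(a)] $H_0(F)=R$, and $H_i(F)=0$ for $0<i<p$.
\item[(b)] Multiplication by any element of $I$ is null-homotopic on $F$.
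\item[(c)] For every $i$, the module $F_i$ is generated in weights at most $i+\rho(i)$.
\end{itemize}
\end{Thm}

\begin{proof}
We first resolve $R$ by a free dg algebra over $S$, with $S$ central. Put $A^{(0)}=S$. Obtain $A^{(a+1)}$ from $A^{(a)}$ by freely adjoining a space $U_{a+1}$ of generators of degree $a+1$. Their differentials are chosen to be homogeneous cycles whose classes minimally generate the $S$-module $H_a(A^{(a)})$. For $a=0$ they are minimal generators of $I$. The union $A$ is a free resolution of $R$. We denote reduction modulo $\m$ by a bar, so that $H(\bar A)=\Tor^S(R,k)$.

A cycle of degree $a\ge1$ in $A^{(a)}$ has the form $u+v$, with $u\in S\otimes U_a$ and $v\in A^{(a-1)}$. Then $du$ is a boundary in $A^{(a-1)}$, so $u\in\m\otimes U_a$ by minimality. Thus, in $\bar A$, the differential of a generator contains no word of length one. It follows that $H_{a+1}(\bar A/\bar A^{(a)})=U_{a+1}$, and we get an exact sequence
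\begin{equation}\label{seq}
\Tor^S_{a+1}(R,k)\longrightarrow U_{a+1}\longrightarrow H_a(\bar A^{(a)}).
\end{equation}

We claim that $U_a$ has weight $a+1$ for $a\le p$. This is clear for $a=1$. Suppose it holds for $U_1,\dots,U_a$, where $a<p$. We have $H_i(\bar A^{(a)})=\Tor_i^S(R,k)$ for $i<a$, so Lemma \ref{cobar} applies to $\bar A^{(a)}$ with $b=a-1$. It shows that $H_a(\bar A^{(a)})$ has no weight above $a+2$. The image of $U_{a+1}$ in this group is represented by words of length at least two, so it has weight exactly $a+2$. By property $\Np$, the left term of \eqref{seq} also has weight $a+2$. This proves the claim.

Let $G\subset A$ be the dg $S$-subalgebra generated by $U_1,\dots,U_p$ and the part of $U_{p+1}$ of weight $p+2$. It agrees with $A$ in degrees at most $p$, so it satisfies (a). Every $f\in I$ equals $dg$ for some $g\in G_1$. Left multiplication by $g$ is then a null-homotopy for $f$, so $G$ satisfies (b).

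The complexes $\bar G$ and $\bar A$ also agree in degree $p+1$ and weight $p+2$. Therefore
\[
H_i(\bar G)_{i+2}=\Tor^S_i(R,k)_{i+2}=0\qquad\text{for } i\le p.
\]
Lemma \ref{cobar} with $b=p$ now shows that $H_i(\bar G)_{i+q}\ne0$ implies $q\le\rho(i)$.

Finally, write $G$ as the direct sum of a minimal complex $F$ and a contractible one. Then $F$ inherits (a) and (b), and $F_i\otimes k=H_i(\bar G)$ gives (c).
\end{proof}

\section{Degree, regularity and Syzygetic rigidity}\label{s3}

Let $F$ be the complex of Theorem \ref{model}, and put $t_i=i+\rho(i)$. The sequence $t_i$ is increasing.

\begin{proof}[Proof of Theorem \ref{A}]
Put $Z=X\cap\Lambda$. Following \cite{ES}, identify $\Lambda$ with the space of binary forms of degree $\ell$, and let $\pi:(\PP^1)^\ell\to\Lambda$ be multiplication of linear forms. This map is finite and flat of degree $\ell!$, and $\pi^*\mathcal O(1)=\mathcal O(1,\dots,1)$. Consider
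\[
\mathcal L=\mathcal O(t_1-1,\dots,t_\ell-1),\qquad \mathcal C=\pi^*(\widetilde F|_\Lambda)\otimes\mathcal L .
\]
We compute the hypercohomology $\mathbb H^0(\mathcal C)$ in two ways.

By Theorem \ref{model}(b), all homology sheaves of $\mathcal C$ are supported on the finite set $\pi^{-1}(Z)$, so they have no higher cohomology. By Theorem \ref{model}(a),
\[
\dim\mathbb H^0(\mathcal C)=h^0(\mathcal L|_{\pi^{-1}(Z)})=\ell!\cdot\length Z .
\]

On the other hand, $\mathbb H^0(\mathcal C)$ is filtered by subquotients of the groups $H^i(\mathcal C_i)$ for $0\le i\le\ell$. By Theorem \ref{model}(c), $\mathcal C_i$ is a sum of line bundles $\mathcal O(t_1-1-w,\dots,t_\ell-1-w)$ with $w\le t_i$. The $a$-th factor has nonzero $H^1$ only if $t_a<w$, which forces $a<i$. So $H^i(\mathcal C_i)=0$ for $i\ge1$ by the K\"unneth formula. We conclude that
\[
\ell!\cdot\length Z\le h^0(\mathcal L)=t_1\cdots t_\ell ,
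\]
which is the first inequality.

Since $\rho(i)\le 2i/(p+1)+1$, we have $t_i/i\le\frac{p+3}{p+1}\cdot\frac{i+1}{i}$. This gives the second inequality. For the degree, take a general $\Lambda$ of dimension $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\depth R\le a\le \dim R$. The cokernel of $H^a_\m(F)\to H^a_\m(R)$ is filtered by subquotients of the modules $H^{a+1+i}_\m(H_i(F))$ with $i\ge1$. For $i<p$ these vanish by Theorem \ref{model}(a). For $i\ge p$ they vanish because $H_i(F)$ is an $R$-module and $a+1+i>\dim R$. So the map is surjective.

The terms of $F$ are free, so $H^a_\m(F)$ is a subquotient of $H^n_\m(F_{n-a})$. This module vanishes in internal degrees above $t_{n-a}-n=\rho(n-a)-a$. Hence $\reg R\le\rho(n-\depth R)=\rho(\pd R)$.
\end{proof}

\begin{Coro}{\bf (Rigidity at a fixed fraction of the codimension)}
Let $X$ be a projective scheme of codimension $e$ whose saturated ideal has property $\Np$, with $p\ge e/m$. Then
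\[
\deg X\le\exp(2m)\,(e+1).
\]
If in addition $X$ is arithmetically Cohen--Macaulay or $\dim X\le p$, then $\reg X< 2m+4$.
\end{Coro}

\begin{proof}
The first statement follows from Theorem \ref{A}. In the second, $\dim R-\depth R\le p$ and so $\pd R\le e+p$. Theorem \ref{B} gives $\reg X=\reg R+1\le\rho(e+p)+1<2m+4$.
\end{proof}

\section{General linear sections beyond the dimension}\label{s4}

In this section and the next we take $k=\CC$. By the Lefschetz principle, this is no loss for Theorem \ref{C}.

Let $X$ be a nondegenerate variety. A general linear space of codimension $j\le\dim X$ lies on no quadric containing $X$. The next theorem is a substitute for larger $j$. It says that if such a quadric exists, the Hilbert series of $X$ is bounded like that of a variety of dimension not much more than $j$.

\begin{Thm}{\bf (Bertini beyond the dimension)}\label{bertini}
Let $R=S/I$ be a domain and let $0<u<n$. Suppose that $I_2\cap YV\ne0$ for a general subspace $Y\subset V$ of codimension $u$. Put $s=\lceil\sqrt u\,\rceil$. Then for every integer $t\ge1$ and all $0<z<1$,
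\[
\Phi_R(z)\le z^{-1}\,(u+z^{-1})^{u/t+2}\,(1-z)^{u-t-2s}.
\]
\end{Thm}

Put $j=n-u$. For $y=(y_1,\dots,y_i)\in V^i$, let $\langle y\rangle$ be its span. For $v\in V$, let $\partial_{a,v}$ be the derivative with respect to $y_a$ in the direction $v$.

The proof has three ingredients. We find a linear form in the socle of a general section, we correct it to forms that do not move with the section, and we show that a product of the corrected forms generates an ideal of slow growth.

\begin{Lem}\label{socle}
Under the hypothesis of Theorem \ref{bertini}, near a general $y\in V^j$ there are holomorphic maps $x(y)\in V\setminus\langle y\rangle$ and $N_a(y)\in\End V$ such that
\begin{equation}\label{xw}
x\cdot w=\sum_a y_a\cdot N_aw\quad\text{in }R_2,\qquad\text{for all } w\in V .
\end{equation}
\end{Lem}

\begin{proof}
Write $Y=\langle y\rangle$ and $J=\{x\in V: xR_1\subset YR_1\}$. Over a Zariski open subset of $V^j$, the spaces $I_2\cap YV$, $YR_1$ and $J$ form vector bundles. So it suffices to show that $J\ne Y$ there.

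Suppose $J=Y$. Let $q=\sum y_ax_a$ be a local section of $I_2\cap YV$, with $x_a$ holomorphic. Then
\[
\partial_{b,v}q=vx_b+\sum_a y_a\,\partial_{b,v}x_a\in I_2
\]
for all $v$, so $x_b\in J=Y$. Thus $I_2\cap YV\subset\Sym^2Y$.

Now write $q=\sum c_{ab}y_ay_b$ with $c_{ab}=c_{ba}$. The quadric $\partial_{b,v}q$ lies in $I_2\cap YV$, hence in $\Sym^2Y$. Modulo $\Sym^2Y$ it equals $2v\sum_ac_{ab}y_a$. Taking $v\notin Y$ gives $c_{ab}=0$. So $I_2\cap YV=0$, a contradiction.
\end{proof}

\begin{Lem}{\bf (Constancy)}\label{const}
Let $m=j+2s$, and let $\mathcal U=\mathcal U_1\times\dots\times\mathcal U_m\subset V^m$ be a product of balls consisting of linearly independent tuples. Let $\Sigma(y)\subset V$ be a holomorphic subbundle over $\mathcal U$ that contains $\langle y\rangle$ and depends only on $\langle y\rangle$.

Then the following holds for all $y^0$ in a dense open subset of $\mathcal U$. Let $x$ be a holomorphic $V$-valued function of $y_1,\dots,y_j$ such that
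\begin{itemize}
\item[(i)] $x(y)\in\Sigma(y)$ for all $y$ near $y^0$;
\item[(ii)] $\partial_{a,v}x(y^0)\in\Sigma(y)$ for all $a$ and $v$, and for all $y$ near $y^0$ with the same first $j$ entries as $y^0$.
\end{itemize}
Then $x(y^0)\in\Sigma(y)$ for all $y$ near $y^0$.
\end{Lem}

\begin{proof}
For $y\in\mathcal U_1\times\dots\times\mathcal U_i$ put
\[
P_i(y)=\bigcap_{w\in\mathcal U_{i+1}\times\dots\times\mathcal U_m}\Sigma(y,w).
\]
By the identity theorem, any nonempty open set of $w$ gives the same intersection. Choose a point $y$ and finitely many $w$ for which the intersection has the least possible dimension $r_i$. Outside a proper analytic subset, these same $w$ compute $P_i$, and $P_i$ is a subbundle of rank $r_i$ there.

We have $j\le r_j\le\dots\le r_{j+s}\le n$ and $n-j\le s^2$. So we can fix $i$ with $j\le i<j+s$ and $r_{i+1}-r_i\le s$. For a local section $f$ of $P_i$ put
\[
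\sigma_{a,v}(f)=\partial_{a,v}f \bmod P_i .
\]
This depends only on the value of $f$ at the point considered.

If $v\in\langle y,w\rangle$, moving $y_a$ slightly in the direction $v$ does not change $\langle y,w\rangle$. Therefore
\begin{equation}\label{move}
\partial_{a,v}f(y)\in\Sigma(y,w)\qquad\text{for }v\in\langle y,w\rangle .
\end{equation}
This has two consequences.
\begin{itemize}
\item[(1)] For $v\in\mathcal U_{i+1}$, the map $\sigma_{a,v}$ takes values in $P_{i+1}(y,v)/P_i(y)$.
\item[(2)] If the linear map $v\mapsto\sigma_{a,v}(f)$ has rank at most $s$, it is zero.
\end{itemize}
To see (2), note that $m-i\ge s$, so the entries of a general $w$ map onto a spanning set of the image. By \eqref{move}, the image lies in $\Sigma(y,w)/P_i(y)$ for all general $w$. So it is zero.

Let $Q\subset P_i$ be the common kernel of all the $\sigma_{a,v}$. We take $y^0$ in the dense open set where $P_i$, $P_{i+1}$ and $Q$ are subbundles of their generic ranks. Let $f$ be a local section of $Q$. Its first derivatives are sections of $P_i$, and the symmetry of second derivatives gives
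\[
\sigma_{b,v'}(\partial_{a,v}f)=\sigma_{a,v}(\partial_{b,v'}f).
\]
Fix $v$ near $y^0_{i+1}$. By (1), as $v'$ varies the right side stays in a space of dimension at most $s$. By (2), the left side vanishes. So $\partial_{a,v}f$ is a section of $Q$, and by linearity this holds for all $v\in V$. Hence $Q$ is locally constant.

By (i), $x$ is a local section of $P_i$. By (ii), $x(y^0)\in Q$. As $Q$ is constant and contained in $\Sigma(y)$, the lemma follows.
\end{proof}

The next lemma is a graded relative of the formula for the core of an ideal in \cite{PU}.

\begin{Lem}\label{core}
Let $\xi\in R_{b+1}$. Suppose that $\xi\in ZR_b$ for all $Z$ in a nonempty open subset of $\Gr(m',V)$. Then for each $a\ge0$ we have $\xi R_a\subset Z^{a+1}R_b$ for all $Z$ in some nonempty open subset.
\end{Lem}

\begin{proof}
Suppose that a fixed element $\eta$ lies in $Z^aR_b$ on a nonempty open set, with $a\ge1$. On a smaller open set, write $Z=\langle y\rangle$ and $\eta=\sum_{|\alpha|=a}y^\alpha g_\alpha(y)$, where $g_\alpha\in R_b$ is holomorphic. Since $\partial_{c,v}\eta=0$, we get
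\[
v\cdot\sum_\alpha\alpha_c\,(y^{\alpha}/y_c)\,g_\alpha\in Z^aR_b .
\]
Multiplying by $y_c$ and summing over $c$ gives $a\,v\eta\in Z^{a+1}R_b$ for all $v\in V$. The lemma follows by induction, applying this to a basis of $\xi R_{a-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bertini}]
Put $m=j+2s$ and $m'=m+t$. If $m'\ge n$, the assertion follows from $\Phi_R(z)\le1$. So assume $m'<n$.

\smallskip
\emph{Step 1: a commutative algebra.} Let $\Omega\subset\Gr(m',V)$ be the Zariski open set of $Z'$ for which $\dim Z'R_2$ is maximal. For general $Z\in\Gr(m,V)$ put
\[
\mathfrak a(Z)=\bigcap_{Z\subset Z'\in\Omega}Z'R_2\subset R_3,\qquad
\bar V=V/\{w: wR_2\subset\mathfrak a(Z)\}.
\]
We have $ZR_2\subset\mathfrak a(Z)$, so $\dim\bar V\le u$. Multiplication induces a nondegenerate symmetric trilinear map $\varphi:\bar V^3\to R_3/\mathfrak a(Z)$. Its center is
\[
\mathcal B(Z)=\{M\in\End\bar V:\ \varphi(Mv,w,w')=\varphi(v,Mw,w')\text{ for all }v,w,w'\}.
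\]
For $M,M'\in\mathcal B(Z)$ we have
\[
\varphi(MM'v,w,w')=\varphi(v,Mw,M'w')=\varphi(M'Mv,w,w').
\]
It follows that $\mathcal B(Z)$ is a commutative algebra.

We claim that every nonzero $M\in\mathcal B(Z)$ has rank greater than $t$. Take general $v_1,\dots,v_t\in V$ and put $Z'=Z+\langle v_1,\dots,v_t\rangle$. By the definition of the center, $(Mv_l)R_2\subset Z'R_2$. If $M$ has rank at most $t$, the $Mv_l$ span its image. So $(M\bar V)R_2\subset Z'R_2$ for general $Z'\supset Z$, and hence for all $Z'\supset Z$ in $\Omega$. This means $M=0$.

Choose maximal ideals $\n_1,\dots,\n_K$ of $\mathcal B(Z)$, repetitions allowed, such that $\n_1\cdots\n_K=0$ and $K$ is minimal. (If $\bar V=0$, then $K=0$.) For each $l$ there are $M\in\n_1\cdots\n_{l-1}$ and $M'\in\n_{l+1}\cdots\n_K$ with $MM'\ne0$. The operator $M'$ kills $\n_1\cdots\n_l\bar V$ and has rank greater than $t$ on $\n_1\cdots\n_{l-1}\bar V$. So the dimension drops by more than $t$ at each step of this chain, and
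\[
K\le u/t .
\]

\emph{Step 2: forms that do not move.} Let $\Sigma_l(Z)\subsetneq V$ be the preimage of $\n_l\bar V$. Carry out Step 1 at the geometric generic point of $\Gr(m,V)$, and spread it out over an \'etale cover of a Zariski open set. On a small ball in $\Gr(m,V)$, all the data of Step 1 then vary holomorphically, and each $\Sigma_l$ is a subbundle. Choose $y^0\in V^m$ over this ball so that Lemma \ref{socle} applies to its first $j$ entries and Lemma \ref{const} applies to every $\Sigma_l$. Let $Y$ be the span of the first $j$ entries of $y^0$.

With $x$ as in Lemma \ref{socle}, define $M_a\in\End V$ by $M_av=\partial_{a,v}x(y^0)$. Differentiating \eqref{xw} gives $(M_av)w\equiv v\,(N_aw)$ modulo $YR_1$. Therefore
\[
(M_av)\,w\,w'\equiv v\,(N_aw)\,w'\equiv v\,w\,(M_aw')\pmod{YR_2}.
\]
So for every $Z\supset Y$ near $\langle y^0\rangle$, the operator $M_a$ descends to $\bar V$ and belongs to $\mathcal B(Z)$. It acts on $V/\Sigma_l(Z)$ by a scalar $\lambda_{l,a}$. This scalar is an eigenvalue of the fixed operator $M_a$ and is continuous in $Z$. Hence it is independent of such $Z$.

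Consider the function
\[
x_l(y)=x(y)-\sum_{a\le j}\lambda_{l,a}\,y_a .
\]
By \eqref{xw}, it satisfies (i) of Lemma \ref{const} for $\Sigma_l$. It satisfies (ii) because $\partial_{a,v}x_l(y^0)=(M_a-\lambda_{l,a})v$. So the linear form $w_l=x_l(y^0)$ lies in $\Sigma_l(Z)$ for \emph{all} $Z$ near $\langle y^0\rangle$. It is nonzero because $x(y^0)\notin Y$.

\smallskip
\emph{Step 3: slow growth.} Choose $0\ne w_0\in V$ and put $\xi=w_0^3w_1\cdots w_K$. As $R$ is a domain, $\xi$ is a nonzerodivisor.

Modulo $\mathfrak a(Z)R_K$, a product of $K+3$ linear forms depends only on their classes in $\bar V$, and elements of $\mathcal B(Z)$ may be moved from one factor to another. The class of $w_l$ lies in $\n_l\bar V$, and $\n_1\cdots\n_K=0$. So $\xi\in\mathfrak a(Z)R_K$ for all $Z$ near $\langle y^0\rangle$. Thus $\xi\in Z'R_{K+2}$ for all $Z'$ in a nonempty open subset of $\Gr(m',V)$.

By Lemma \ref{core}, $\dim R_a\le\dim (Z')^{a+1}R_{K+2}$ for a suitable $Z'$. Extend a basis of $Z'$ to a basis of $V$, using at most $u$ further variables. The space $(Z')^{a+1}R_{K+2}$ is spanned by monomials of degree $a+K+3$ whose degree in the further variables is at most $K+2$. Summing over $a$, we get
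\[
z^{K+3}\sum_a\dim R_a\,z^a\le(1+uz)^{K+2}(1-z)^{-m'}.
\]
Since $K\le u/t$ and $n-m'=u-t-2s$, this is the assertion.
\end{proof}

\section{The number of quadrics}\label{s5}

Let $R=S/I$ be the coordinate ring of a variety of codimension $e$ with property $\Np$, where $2\le p\le e$. We first verify the hypothesis of Theorem \ref{bertini} with $u$ close to $e$.

\begin{Prop}\label{count}
If $1\le u<e-3e\log e/(p-1)$, then $I_2\cap YV\ne0$ for every subspace $Y\subset V$ of codimension $u$.
\end{Prop}

\begin{proof}
Suppose $I_2\cap YV=0$. Let $\mathcal K_i\subset\bigwedge^{i-1}V\otimes I_2$ be the space of Koszul cycles, so that $\dim\mathcal K_i=\beta_{i,1}$. We claim that the restriction map
\[
\mathcal K_i\longrightarrow\textstyle\bigwedge^{i-1}(V/Y)\otimes\Sym^2(V/Y)
\]
is injective. For $i=1$ this is our assumption.

Let $i\ge2$ and let $T$ lie in the kernel. The contraction of $T$ with any element of $Y^\perp$ lies in $\mathcal K_{i-1}$ and restricts to zero, so it vanishes by induction. Hence $T\in\bigwedge^{i-1}Y\otimes I_2$. The Koszul complex of $Y$ over $S$ is acyclic, so $T$ is a boundary in it. Its coefficients therefore lie in $I_2\cap YV=0$, which proves the claim.

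Localizing the minimal resolution of $R$ at the prime $I$ shows that its $p$-th term has rank at least $\binom ep$. By property $\Np$, this rank is $\beta_{p,1}$. So
\[
\binom ep\le u^2\binom u{p-1}\le e^2\Big(\frac ue\Big)^{p-1}\binom e{p-1}\le e^3\Big(\frac ue\Big)^{p-1}\binom ep .
\]
But $(u/e)^{p-1}\le\exp\big(-(p-1)(e-u)/e\big)<1/e^3$, a contradiction.
\end{proof}

Next we convert a bound on the Hilbert series into a count of quadrics.

\begin{Prop}\label{series}
Let $B\ge3$ and $0\le c\le e$. Suppose that $\Phi_R(z)\le B(1-z)^c$ for $1/e\le z\le1/2$. Then
\[
\sqrt{2\beta_{1,1}}\ge c-2e\sqrt{(\log B)/p}.
\]
\end{Prop}

\begin{proof}
Every type $d$ occurring in Theorem \ref{bs} has length at least $p$, and $d_i=i+1$ for $1\le i\le p$. Choose $d$ at random, with the weights of the convex combination. Given $d$, let $E_1,E_2,\dots$ be independent exponential random variables of rates $d_1,d_2,\dots$. By partial fractions and \eqref{pure},
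\[
\sum_i(-1)^ib_i(d)z^{d_i}=\Pr\Big[\sum_iE_i\le-\log z\ \Big|\ d\Big].
\]
For $d=(0,2,3,\dots,p+1)$, the left side is $(1-z)^p(1+pz)\ge(1-z)^p$. Put $\zeta=\exp(\sum_{i>p}E_i)$. Conditioning on $\zeta$, we obtain
\[
\Phi_R(z)\ge\mathbb E\,(1-z\zeta)_+^p ,
\]
where $r_+=\max(r,0)$. By \eqref{pure} again,
\[
\beta_{1,1}=\binom{p+1}2\,\mathbb E\prod_{i>p}\frac{d_i}{d_i-2}=\binom{p+1}2\,\mathbb E\,\zeta^2 .
\]
Put $b=\sqrt{2\beta_{1,1}}$. Then $\mathbb E\,\zeta\le b/p$, and Jensen's inequality gives
\[
\Phi_R(z)\ge(1-zb/p)_+^p .
\]

Let $\gamma=\sqrt{(\log B)/p}$. There is nothing to prove unless $\gamma<1/2$ and $b<e$. In that case take $z=\gamma p/e$, which lies in $[1/e,1/2]$. We have $zb/p\le\gamma$, and $\log(1-r)\ge-r-r^2$ for $0\le r\le1/2$. Hence
\[
-zb-\log B\le\log\Phi_R(z)\le\log B-cz .
\]
So $b\ge c-2(\log B)/z=c-2e\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\theta=((\log e)/p)^{1/3}$. We may assume $\theta<1/12$. Then $e\ge p>1728\log e$, so $e>5^6$ and $\log e>9$. It follows that $\theta^3e>9$ and $\theta e\ge10\sqrt e$.

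Take
\[
u=e-1-\big\lfloor 3e\log e/(p-1)\big\rfloor,\qquad t=\lceil\theta e\rceil,\qquad s=\lceil\sqrt u\,\rceil .
\]
Then $e-u\le4\theta^3e\le\theta e/36$ and $t+2s\le\theta e+2\sqrt e+3\le1.21\,\theta e$. By Proposition \ref{count} and Theorem \ref{bertini}, the hypothesis of Proposition \ref{series} holds with
\[
c=e(1-1.25\,\theta),\qquad B=(2e)^{1/\theta+3}.
\]
Here $\log B\le1.35(\log e)/\theta=1.35\,\theta^2p$. So $\sqrt{2\beta_{1,1}}\ge e(1-4\theta)$, and
\[
h^0(\mathcal I_X(2))=\beta_{1,1}\ge\tfrac12e^2(1-8\theta).\qedhere
\]
\end{proof}

\section{Examples and Open questions}\label{s6}

\begin{Ex}
The first inequality of Theorem \ref{A}, with $\ell=e$ and $\Lambda$ general, is an equality in three cases: complete intersections of quadrics ($p=1$), del Pezzo varieties ($p=e-1$), and varieties of minimal degree ($p=e$). For the Grassmannian of lines in $\PP^4$ we have $e=3$ and $p=2$, and the bound is $2\cdot3\cdot5/3!=5$.
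\end{Ex}

\begin{Ex}
The Veronese variety $v_p(\PP^r)$ has property $\Np$ by \cite{G2}. Fix $p\ge2$ and let $r\to\infty$. Then $e\sim r^p/p!$, while the degree is $p^r$. So for fixed $p$ no polynomial in $e$ bounds the degree. Moreover,
\[
\frac{h^0(\mathcal I_X(2))}{e^2/2}\longrightarrow1-2\binom{2p}{p}^{-1}.
\]
So a count of $(1-o(1))e^2/2$ quadrics can hold for all varieties with $\Np$ only if $p\to\infty$.
\end{Ex}

\begin{Qu}
Does $p\to\infty$ alone force $(1-o(1))e^2/2$ quadrics? More precisely, is $\binom{e+1}2-h^0(\mathcal I_X(2))=O(e^2/p)$ for all varieties with property $\Np$?
\end{Qu}

\begin{Qu}
Is the degree of a variety with property $\mathbf N_{2,2}$ subexponential in $e$? Theorem \ref{A} gives $(e+1)(5/3)^e$, whereas $v_2(\PP^r)$ has degree about $2^{\sqrt{2e}}$. This is closely related to the question in \cite{ACI,Co} of whether Koszul algebras with linear syzygies can have regularity proportional to their codimension.
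\end{Qu}

\begin{thebibliography}{EGHP05}

\bibitem[AS12]{AS} A. Alzati and J. C. Sierra, \emph{A bound on the degree of schemes defined by quadratic equations}, Forum Math. 24 (2012), 733--750.

\bibitem[ACI15]{ACI} L. L. Avramov, A. Conca and S. B. Iyengar, \emph{Subadditivity of syzygies of Koszul algebras}, Math. Ann. 361 (2015), 511--534.

\bibitem[BS12]{BS} M. Boij and J. S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen--Macaulay case}, Algebra Number Theory 6 (2012), 437--454.

\bibitem[Con14]{Co} A. Conca, \emph{Koszul algebras and their syzygies}, in Combinatorial Algebraic Geometry, Lecture Notes in Math. 2108, Springer, 2014, 1--31.

\bibitem[EGHP05]{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. 141 (2005), 1460--1478.

\bibitem[EHU06]{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. 128 (2006), 573--605.

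\bibitem[ES09]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009), 859--888.

\bibitem[Erm10]{Er} D. Erman, \emph{A special case of the Buchsbaum--Eisenbud--Horrocks rank conjecture}, Math. Res. Lett. 17 (2010), 1079--1089.

\bibitem[Fl{\o}99]{Fl} G. Fl{\o}ystad, \emph{A property deducible from the generic initial ideal}, J. Pure Appl. Algebra 136 (1999), 127--140.

\bibitem[Gov73]{Go} V. E. Govorov, \emph{Dimension and multiplicity of graded algebras}, Siberian Math. J. 14 (1973), 840--845.

\bibitem[Gre84]{G2} M. Green, \emph{Koszul cohomology and the geometry of projective varieties II}, J. Differential Geom. 20 (1984), 279--289.

\bibitem[Gre98]{Gr} M. Green, \emph{Generic initial ideals}, in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

\bibitem[HK12]{HK} K. Han and S. Kwak, \emph{Analysis on some infinite modules, inner projection, and applications}, Trans. Amer. Math. Soc. 364 (2012), 5791--5812.

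\bibitem[Har75]{Ha} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra 35 (1975), 123--138.

\bibitem[PU05]{PU} C. Polini and B. Ulrich, \emph{A formula for the core of an ideal}, Math. Ann. 331 (2005), 487--503.

\bibitem[Yan26a]{Y1} F. Yang, \emph{Higher syzygy bundles and the Eisenbud--Huneke--Ulrich conjecture}, arXiv:2606.14596.

\bibitem[Yan26b]{Y2} F. Yang, \emph{The Eisenbud--Huneke--Ulrich conjecture and bounds on minimal generators}, arXiv:2609.12302.

\end{thebibliography}
\end{document}
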